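# Two-level quasi-planarity via 2-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini, Da Lozzo, Di Battista, Frati and Patrignani proved that 2-level quasi-planarity can be tested in linear time when the order of one level is prescribed, and is NP-complete otherwise. We give short proofs of both theorems. The algorithm solves one 2-SAT formula of linear size and then merges two sorted lists. The hardness reduction replaces each edge of a graph by three paths of length two.

## 1. Introduction

Let $G=(B,R,E)$ be a bipartite graph with *black* vertices $B$ and *red* vertices $R$. We consider three kinds of layout.

- A *2-level quasi-planar drawing* places $B$ and $R$ on two parallel lines and draws the edges in the strip between them, with no three edges pairwise crossing.
- A *$(2,2)$-track layout* consists of orders of $B$ and $R$ and a 2-colouring of $E$, such that no two edges of the same colour cross in the corresponding straight-line 2-level drawing.
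- A *bipartite 2-page book embedding* is a planar drawing with all vertices on a simple closed curve, the *spine*. The black vertices are consecutive on the spine, and each edge lies in one of the two regions that it bounds.

These layouts are equivalent [4, 5]. We reprove the equivalence in Section 2. The best known results on finding them are the following two theorems of Angelini et al. [1]. The second answered a question of Dujmović, Pór and Wood [4].

**Theorem 1.** *Given $G$ and a linear order of $B$, one can decide in time $O(|B|+|R|+|E|)$ whether $G$ has a layout of any of the three kinds with this order of $B$, and construct one of each kind if so. In particular, the time is $O(n)$ for an $n$-vertex planar graph.*

**Theorem 2.** *If no order is prescribed, deciding whether such a layout exists is NP-complete.*

**Previous proofs.** The proof of Theorem 1 in [1] adds a path through $B$ and characterizes the suitable planar embeddings of the resulting graph by an auxiliary caterpillar. It then decomposes the graph into blocks and runs a dynamic program on their SPQR-trees, with six node types and about forty embedding types. The proof of Theorem 2 reduces from Leveled Planarity [6], using a frame whose layout is shown to be unique by a case analysis. I know of no other proof of either theorem.

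**What is new.** The contribution is a simpler proof of each theorem at full strength, using no result of [1].

For Theorem 1, we replace the search for an order of $R$ by three conditions on pairs of red vertices (Section 3). We then encode these conditions in a 2-CNF formula of linear size (Section 4). No planarity test, graph decomposition or classification of embeddings is needed.

For Theorem 2, we give a local reduction with no frame. It also shows hardness when every red vertex has degree two.

The proofs use two published results.

- **2-SAT** [2]. In linear time one can find a satisfying assignment of a 2-CNF formula or determine that none exists.
- **1-queue recognition** [6]. It is NP-complete to decide whether the vertices of a graph can be ordered so that no two edges nest. Edges $ab$ and $cd$ *nest* if $a<c<d<b$. This result is used only for Theorem 2.

## 2. Good orders and splittings

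Identify $B$, in its given order, with $\{1,\dots,m\}$. Isolated red vertices can be placed anywhere, so assume there are none. For $s\in R$ let $N(s)$ be its neighbourhood, and put
$$\operatorname{lo}(s)=\min N(s),\qquad \operatorname{hi}(s)=\max N(s).$$
We write edges as $(s,a)$ with $a\in N(s)$. One scan of $B$ produces all the lists $N(s)$ in sorted order.

Given a linear order $\prec$ of $R$, say that edges $(r,a)$ and $(s,b)$ with $r\prec s$ *cross* if $a>b$. Such edges must intersect in every 2-level drawing with these orders, and in the straight-line drawing there are no other crossings. Hence a quasi-planar drawing with these orders exists exactly when there is no *crossing triple*
$$(r,a),\ (s,b),\ (t,c)\qquad\text{with } r\prec s\prec t \text{ and } a>b>c.$$
In that case we call $\prec$ *good*.

On a spine carrying $B$ in order and then $R$ in reverse order, the crossing pairs are exactly the pairs of edges whose endpoints alternate. So a book embedding and a track layout are given by the same data: the two orders and a partition of $E$ into two crossing-free sets. If such a partition exists, then $\prec$ is good by the pigeonhole principle.

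A *splitting* partitions each $N(s)$ into an initial segment $L(s)$ and a final segment $U(s)$, either of which may be empty. The edge $(s,a)$ is *lower* if $a\in L(s)$ and *upper* if $a\in U(s)$. A splitting *fits* $\prec$ if, for all distinct $r,s\in R$,
$$a\in U(s)\text{ and } a<\operatorname{hi}(r)\ \Longrightarrow\ s\prec r, \tag{1}$$
$$a\in L(s)\text{ and } a>\operatorname{lo}(r)\ \Longrightarrow\ r\prec s. \tag{2}$$

The next lemma is the classical decomposition of a 321-avoiding sequence into its left-to-right maxima and the remaining terms.

**Lemma 3.** *Every good order has a splitting that fits it. If a splitting fits an order, then no two upper edges cross and no two lower edges cross, so the order is good.*

*Proof.* Given a good order, let $U(s)$ consist of the $a\in N(s)$ with $a\ge\operatorname{hi}(t)$ for all $t\prec s$. Then (1) holds. If $a\in L(s)$, some $t\prec s$ has $\operatorname{hi}(t)>a$. A vertex $r\succ s$ with $\operatorname{lo}(r)<a$ would complete a crossing triple, so (2) holds.

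For the second statement, let $(r,a)$ and $(s,b)$ cross, with $r\prec s$ and $a>b$. Then $b\notin U(s)$ by (1), and $a\notin L(r)$ by (2). ∎

Thus each of the three layouts exists if and only if a good order exists.

We will use the *mirror symmetry* that replaces each black vertex $a$ by $m+1-a$, reverses $\prec$, and exchanges $L$ and $U$. It exchanges (1) and (2), so it preserves fitting.

## 3. Eliminating the order

Two sets $X,Y\subseteq B$ *overlap* if both are nonempty, $\min X<\max Y$, and $\min Y<\max X$. Call a splitting *valid* if the following hold for all distinct $r,s\in R$.

- **(U)** $U(r)$ and $U(s)$ do not overlap.
- **(L)** $L(r)$ and $L(s)$ do not overlap.
- **(S)** There are no $a\in L(s)$ and $b\in U(s)$ with $\operatorname{lo}(r)<a<b<\operatorname{hi}(r)$.

These conditions do not refer to an order of $R$.

**Lemma 4.**

(a) *A splitting that fits some order is valid.*

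(b) *From a valid splitting one can compute in linear time an order of $R$ in which no two upper edges cross and no two lower edges cross.*

*Proof.* (a) A violation of any of the three conditions gives both $r\prec s$ and $s\prec r$. For (U) apply (1) twice, for (L) apply (2) twice, and for (S) apply each once.

(b) Put
$$\ell(s)=\min L(s)+\max L(s),\qquad u(s)=\min U(s)+\max U(s),$$
with value $0$ when the set is empty. Number the red vertices arbitrarily, and form two lexicographically sorted lists:

- $\mathcal L$ contains the $s$ with $L(s)\ne\emptyset$, sorted by $(\ell(s),u(s),s)$;
- $\mathcal U$ contains the $s$ with $U(s)\ne\emptyset$, sorted by $(u(s),\ell(s),s)$.

Radix sort does this in linear time.

The lists order their common elements in the same way. Indeed, they agree on any pair with equal $\ell$-values or equal $u$-values. A disagreement therefore requires common elements $r,s$ with $\ell(r)<\ell(s)$ and $u(s)<u(r)$. But then
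$$2\operatorname{lo}(r)\le\ell(r)<\ell(s)\le 2\max L(s),$$
$$2\min U(s)\le u(s)<u(r)\le 2\operatorname{hi}(r),$$
contrary to (S).

We can therefore merge the lists in linear time into an order $\prec$ of $R$ extending both. For each common element in turn, output the remaining entries before it in $\mathcal L$, then those before it in $\mathcal U$, and then the element itself. Finally output what is left of each list.

Suppose two upper edges $(r,a)$ and $(s,b)$ cross, with $r\prec s$ and $a>b$. Then $\min U(s)<\max U(r)$, so (U) gives $\max U(s)\le\min U(r)$. Adding these inequalities yields $u(s)<u(r)$, contrary to the order of $\mathcal U$. The same argument with (L) and $\mathcal L$ applies to lower edges. ∎

## 4. A formula of linear size

Introduce a Boolean variable $x(s,a)$ for each edge, meaning that the edge is upper. Each of (U), (L) and (S) forbids certain values of pairs of these variables. Lemmas 3 and 4 thus already reduce the problem to 2-SAT. It remains to obtain a suitable formula in linear time.

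### 4.1 Condition (S)

For every $s\in R$ and every two consecutive elements $a<b$ of $N(s)$, the formula $\Phi_S$ contains

- the clause $x(s,a)\to x(s,b)$;
- the clause $x(s,b)\to x(s,a)$, if some $r\ne s$ has $\operatorname{lo}(r)<a$ and $b<\operatorname{hi}(r)$.

The clauses of the first kind say that $x$ describes a splitting. If (S) fails for $r$ and $s$, it fails for the consecutive neighbours $a=\max L(s)$ and $b=\min U(s)$. Hence the solutions of $\Phi_S$ are exactly the splittings that satisfy (S).

To build $\Phi_S$, scan $B$ from left to right. For each $a$, record the two red vertices with largest $\operatorname{hi}$ among those with $\operatorname{lo}<a$, or all of them if there are fewer than two. To test whether a suitable $r\ne s$ exists, it suffices to inspect the vertices recorded for $a$. The total time is linear.

### 4.2 Condition (U)

Call the numbers $\operatorname{hi}(s)$, for $s\in R$, *ends*. For $p\in B$, let $p^+$ be the smallest end greater than $p$, or $\infty$ if there is none. An end $q$ is a *stop* if some $t\in R$ has
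$$\operatorname{lo}(t)<q\quad\text{and}\quad\operatorname{hi}(t)=q^+.$$

The key observation is that an upper segment that starts before a stop cannot extend beyond the next end.

**Lemma 5.** *Suppose a splitting fits an order. If $a\in U(s)$ and $q>a$ is a stop, then $\operatorname{hi}(s)\le q^+$.*

*Proof.* Suppose $\operatorname{hi}(s)>q^+$. Choose $r$ with $\operatorname{hi}(r)=q$, and $t$ as in the definition of a stop. The vertices $r,s,t$ are distinct, and $s$ precedes both $r$ and $t$ by (1).

If $s\prec r\prec t$, then $\operatorname{hi}(s)>\operatorname{hi}(r)>\operatorname{lo}(t)$ gives a crossing triple. If $s\prec t\prec r$, then $\operatorname{hi}(s)>\operatorname{hi}(t)>\operatorname{hi}(r)$ gives one. Both contradict Lemma 3. ∎

For each end $q$ introduce a variable $y(q)$, with the intended meaning
$$\text{some upper edge $(s,a)$ has } a<q<\operatorname{hi}(s). \tag{3}$$
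The formula $\Phi_U$ consists of the following constraints.

- **(C1)** $\neg x(s,a)$, for each edge $(s,a)$ such that some stop $q>a$ has $q^+<\operatorname{hi}(s)$.
- **(C2)** $x(s,a)\to y(a^+)$, for each edge $(s,a)$ with $a^+<\operatorname{hi}(s)$.
- **(C3)** $y(q)\to y(q^+)$, for each end $q$ that is not a stop and has $q^+<\infty$.
- **(C4)** $y(\operatorname{hi}(r))\to\neg x(r,\operatorname{hi}(r))$, for each $r\in R$.
- **(C5)** For each end $h$, at most one variable $x(s,a)$ is true among those for which $\operatorname{hi}(s)=h$ and $a$ is the second largest element of $N(s)$.

For (C5) we use the standard sequential encoding [7]. To express that at most one of $z_1,\dots,z_k$ is true, take new variables $w_1,\dots,w_k$ and, for $1\le i<k$, the clauses
$$z_i\to w_i,\qquad w_i\to w_{i+1},\qquad w_i\to\neg z_{i+1}.$$
A true $z_i$ forces all later $z_j$ to be false. Conversely, if at most one is true, then $w_i=z_1\vee\dots\vee z_i$ satisfies the clauses.

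**Lemma 6.** *The 2-CNF formula $\Phi_U$ can be built in linear time. Moreover, for every splitting $x$:*

(a) *if $x$ extends to a solution of $\Phi_U$, then $x$ satisfies* (U);

(b) *if $x$ fits some order, then $x$ extends to a solution of $\Phi_U$.*

*Proof.* Bucket the red vertices by $\operatorname{hi}$, and compute all $p^+$ by a right-to-left scan. To decide whether an end $q$ is a stop, inspect the bucket of $q^+$. A second scan finds the smallest stop greater than each $a$, which is the only stop that must be tested in (C1). There are $O(|E|)$ clauses, and each can now be written in constant time.

(a) Suppose $U(r)$ and $U(s)$ overlap, where $r\ne s$ and $\operatorname{hi}(r)\le\operatorname{hi}(s)$. If $\operatorname{hi}(r)=\operatorname{hi}(s)$, then both sets have at least two elements, which violates (C5).

Otherwise $a=\min U(s)$ satisfies $a<\operatorname{hi}(r)<\operatorname{hi}(s)$. Let $q_1<\dots<q_k=\operatorname{hi}(r)$ be the ends in the interval $(a,\operatorname{hi}(r)]$. Since $x(s,a)$ is true, (C2) gives $y(q_1)$. For $i<k$ we have $q_i^+<\operatorname{hi}(s)$, so (C1) shows that $q_i$ is not a stop. Repeated use of (C3) gives $y(q_k)$. By (C4) we get $\operatorname{hi}(r)\notin U(r)$. Thus $U(r)$ is empty, a contradiction.

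(b) Define $y$ by (3). The splitting satisfies (U) by Lemma 4(a), and this gives (C4) and (C5). Lemma 5 gives (C1), and (C2) is immediate from (3).

For (C3), suppose $q$ is not a stop and an upper edge $(s,a)$ has $a<q<\operatorname{hi}(s)$. Then $\operatorname{hi}(s)\ge q^+$. Equality would make $q$ a stop, because $\operatorname{lo}(s)\le a<q$. Hence $a<q^+<\operatorname{hi}(s)$, and $y(q^+)$ is true. ∎

### 4.3 Proof of Theorem 1

Build the formula of Section 4.2 for the mirrored instance, with fresh auxiliary variables. Substitute $\neg x(s,a)$ for the variable of each mirrored edge $(s,m+1-a)$, and call the result $\Phi_L$. By the mirror symmetry, Lemma 6 holds with $\Phi_L$ and (L) in place of $\Phi_U$ and (U).

The algorithm builds and solves the 2-CNF formula
$$\Phi=\Phi_S\wedge\Phi_U\wedge\Phi_L .$$
If $\Phi$ is unsatisfiable, it rejects. Otherwise it applies Lemma 4(b) to the splitting given by a solution. Every step takes linear time.

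Suppose a layout exists. Then there is a good order, and by Lemma 3 some splitting fits it. This splitting satisfies $\Phi_S$ by Lemma 4(a), and it extends to solutions of $\Phi_U$ and $\Phi_L$ by Lemma 6(b). These two formulas have disjoint sets of auxiliary variables, so $\Phi$ is satisfiable.

Conversely, a solution of $\Phi$ describes a splitting that satisfies (S) by Section 4.1, and (U) and (L) by Lemma 6(a). Lemma 4(b) then gives an order of $R$ in which the upper edges and the lower edges form two crossing-free sets. This is a $(2,2)$-track layout. Drawing its edges straight gives a 2-level quasi-planar drawing. Placing $B$ and then the reverse of $R$ on the spine, with upper and lower edges on different pages, gives the book embedding. ∎

## 5. Proof of Theorem 2

The problem is in NP, since one can guess both orders and check all triples of edges.

For hardness, let $H$ be an instance of 1-queue recognition. Form $G$ by taking $B=V(H)$ and adding, for each edge $ab$ of $H$, three red vertices with neighbourhood $\{a,b\}$. Fix any order of $B$. We show that $R$ has a good order if and only if no two edges of $H$ nest.

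Suppose no two edges nest. Sort $R$ lexicographically by $(\operatorname{lo},\operatorname{hi})$. Then $\operatorname{lo}$ is nondecreasing along $R$. So is $\operatorname{hi}$, since a decrease would give two nested edges. Hence the edges $(s,\operatorname{lo}(s))$ form one crossing-free set and the edges $(s,\operatorname{hi}(s))$ form another, and the order is good. This direction is essentially the layout of once-subdivided graphs due to Dujmović and Wood [5].

Now suppose $H$ has edges $ab$ and $cd$ with $a<c<d<b$, and consider any order of $R$. Let $r$ be a red vertex for $ab$, and let $s_1\prec s_2\prec s_3$ be those for $cd$.

- If $r\prec s_2$, then $(r,b),(s_2,d),(s_3,c)$ is a crossing triple.
- If $s_2\prec r$, then $(s_1,d),(s_2,c),(r,a)$ is a crossing triple.

So no order of $R$ is good. ∎

**Remarks.**

1. In [4] the bipartition is not part of the input to $(2,2)$-track recognition. This makes no difference, because components can be laid out side by side and the two tracks of any component can be exchanged.

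2. Bekos et al. [3, Theorem 1] recently showed that 1-queue recognition is NP-complete for outerplanar graphs. These have treewidth at most two. Our construction preserves this bound: for each red vertex $s$ with $N(s)=\{a,b\}$, attach a bag $\{s,a,b\}$ to a bag containing $a$ and $b$. With their result, Theorem 2 therefore holds even for graphs of treewidth at most two in which every red vertex has degree two.
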